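\documentclass{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,fullpage}
\usepackage[numbers,sort]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\nash}{$\mathsf{NASH}$\xspace}

\title{A Short Proof that the Nash Product Rule Has Incentive Ratio 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In budget division, a group of voters decides how to split a divisible resource among candidates. \citet{ALV26} proved that the Nash product rule (\nash) has an incentive ratio of exactly $2$, both for approval ballots and for arbitrary concave utility functions. We give a short, self-contained proof of this theorem. For the upper bound, we move the truthful and the manipulated outcome towards each other and multiply their Nash welfares. All voters except the manipulator then drop out of the comparison. For the lower bound, we give approval profiles on three candidates whose Nash welfare factors into functions of one variable. Hence, three candidates already yield the ratio $2$, whereas the earlier constructions use unboundedly many.
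\end{abstract}

\section{Introduction}

A city that funds public projects and a group of donors who pool their contributions face the same problem: many opinions must be turned into one division of a budget. In the model of \citet{BMS05}, each voter names the candidates she approves and cares about the total share they receive. Ideally, a rule for this problem would be \emph{strategyproof}, \emph{efficient}, and \emph{fair}. This is impossible by a theorem of \citet{BBPS21}, even if fairness only asks that nobody has utility zero.

\citet{ALV26} recently showed that the conflict disappears once strategyproofness is relaxed by a constant factor. Their main theorem concerns the Nash product rule (\nash), which is efficient and has strong fairness guarantees \citep{ABM20}. It states that the \emph{incentive ratio} of \nash is $2$: lying at most doubles the utility of a voter, and no smaller factor is valid. The theorem covers all non-negative concave utility functions that are not identically zero.

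\paragraph{Contribution.}
We give a simpler proof of this theorem in full generality. The original proof of the upper bound has three stages. It first establishes a first-order optimality condition for non-differentiable utilities, which involves showing that certain one-sided derivatives are finite. It then uses a lemma of \citet{CGG13} to compare \nash with a third election in which the manipulator abstains, losing a factor of $e$. Finally, Jensen's inequality and an estimate of the exponential function turn this factor into $2$. We use none of these stages. Our proof applies the definitions of \nash and of concavity directly, and its only other ingredient is that squares are non-negative.

For the lower bound, \citet{ALV26} appeal to a separate theorem on three classes of rules that contain \nash. That theorem, which we do not reprove, says more than is needed here, and each of its constructions lets the number of candidates tend to infinity. We instead use three candidates and four types of voters, chosen so that both outcomes can be read off from a factorization.

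\paragraph{Related Work.}
The closest work is that of \citet{ALV26}, whose proof is the only earlier one of this theorem that we know. The incentive ratio goes back to \citet{CDZ11}, and the bound of $2$ is known for Nash welfare maximization in several models with private goods. These include linear Fisher markets \citep{CDT22}, cake cutting \citep{BTWY25}, and manipulation by coalitions \citep{HTYZ25}. The proofs there rely on market prices and gross substitutes or on resource monotonicity, and they do not cover public outcomes with concave utilities.

Our tools are classical. Moving two points towards each other by the same amount cannot decrease the sum of their values under a concave function. This fact motivates the exchange axioms of discrete convex analysis \citep{Mur03}, and inequality~\eqref{eq:others} below is its multiplicative form. Combining the optimality conditions of two related problems is also a standard device. For Nash welfare, \citet{SGG21} use it to bound the change in utilities when an agent imposes a constraint on her bundle.

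Finally, the manipulation in our lower bound is ordinary free-riding: a voter conceals her interest in a candidate that is funded anyway. The cake-cutting example of \citet{BTWY25} has a similar pattern. Our four types of ballots also occur, with other multiplicities, in the example by which \citet[Figure~2]{ALV26} illustrate a manipulation of the egalitarian rule.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be a set of voters and $C$ a finite set of candidates. A \emph{distribution} is a function $p:C\to[0,1]$ whose values sum to $1$, and $\Delta(C)$ is the set of distributions. Each voter $i$ reports a \emph{utility function} $u_i:\Delta(C)\to\mathbb{R}_{\geq 0}$ that is not identically zero and is concave, i.e.,
\[
u_i((1-t)p+tq)\geq (1-t)u_i(p)+t\,u_i(q)\qquad\text{for all } p,q\in\Delta(C)\text{ and } t\in[0,1].
\]
An \emph{approval ballot} is a non-empty set $A_i\subseteq C$, which we identify with the utility function $u_i(p)=\sum_{c\in A_i}p(c)$. A \emph{profile} $U=(u_j)_{j\in N}$ lists all reports, and $(U_{-i},u_i')$ is the profile that results when voter $i$ reports $u_i'$ instead of $u_i$.

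\subsection{Strategyproofness and Incentive Ratio}

A \emph{distribution rule} $f$ selects a distribution $f(U)$ for each profile $U$. It is \emph{strategyproof} if a false report never raises the true utility of a voter. The incentive ratio measures how far a rule is from this property.

\begin{definition}[Incentive Ratio]
A rule $f$ has \emph{incentive ratio}
\[
\gamma(f)=\sup_{U,\,i,\,u_i'}\frac{u_i(f(U_{-i},u_i'))}{u_i(f(U))},
\]
where the sets of voters and candidates may vary, too. For the incentive ratio under approval ballots, all true and reported utility functions must be approval ballots.
\end{definition}

\subsection{The Nash Product Rule}

The \emph{Nash welfare} of a distribution $p$ in a profile $U$ is $\prod_{j\in N}u_j(p)$, and \nash selects a distribution for which it is maximal. Ties may be broken arbitrarily. As in \citep{ALV26}, this definition presupposes that the maximum is attained, which is automatic for continuous utilities. We need this only for the two profiles being compared and make no continuity assumption.

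Every reported utility function is positive at the outcome of \nash, so the incentive ratio of this rule involves no division by zero. Indeed, pick for each voter $j$ a distribution $r_j$ with $u_j(r_j)>0$. The average $r$ of these distributions satisfies $u_j(r)\geq u_j(r_j)/n>0$ for all $j$, so the maximal Nash welfare is positive.

\section{The Incentive Ratio of \nash}

We now prove the main theorem of \citet[Theorem~3]{ALV26}. The restriction to three candidates in Claim~(2) is an addition to their statement.

\begin{theorem}\label{thm:nash}
\nash has incentive ratio $2$, both under approval ballots and under concave utility functions. More precisely:
\begin{enumerate}
\item[(1)] Under concave utility functions, its incentive ratio is at most $2$.
\item[(2)] Under approval ballots on three candidates, its incentive ratio is at least $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
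Approval ballots are concave utility functions, so it suffices to show the two claims.\medskip

\textbf{Proof of Claim (1):}
Let $p$ and $q$ be the outcomes of \nash for $U$ and $(U_{-i},u_i')$, respectively, and let $\rho=u_i(q)/u_i(p)$. For $t\in(0,1)$, we move these outcomes towards each other by setting
\[
p_t=(1-t)p+tq\qquad\text{and}\qquad q_t=(1-t)q+tp.
\]
For each voter $j\neq i$, multiplying the concavity inequalities for $u_j(p_t)$ and $u_j(q_t)$ gives
\begin{equation}\label{eq:others}
u_j(p_t)\,u_j(q_t)\;\geq\; u_j(p)\,u_j(q)+t(1-t)\bigl(u_j(p)-u_j(q)\bigr)^2\;\geq\; u_j(p)\,u_j(q).
\end{equation}
On the other hand, $p_t$ has no larger Nash welfare than $p$ in $U$, and $q_t$ has no larger Nash welfare than $q$ in $(U_{-i},u_i')$. The product of these two inequalities is the first step in
\begin{equation}\label{eq:main}
1\;\geq\;\frac{u_i(p_t)}{u_i(p)}\cdot\frac{u_i'(q_t)}{u_i'(q)}\cdot\prod_{j\neq i}\frac{u_j(p_t)\,u_j(q_t)}{u_j(p)\,u_j(q)}\;\geq\;(1-t+t\rho)\cdot(1-t)\cdot 1.
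\end{equation}
The second step bounds the three factors in turn: by concavity of $u_i$, by concavity and non-negativity of $u_i'$, and by~\eqref{eq:others}. Rearranging gives $\rho\leq\frac{2-t}{1-t}$, and letting $t\to0$ yields $\rho\leq 2$.\medskip

\textbf{Proof of Claim (2):}
For an integer $k\geq1$, consider the following approval profiles, in which the number before a ballot counts the voters who report it. The manipulator $i$ is listed first.
\begin{center}
\begin{tabular}{lllll}
$A$: & $1$: $\{a,b\}$ & $k$: $\{a\}$ & $k^2$: $\{b,c\}$ & $k$: $\{c\}$\\
$A'$: & $1$: $\{b\}$ & $k$: $\{a\}$ & $k^2$: $\{b,c\}$ & $k$: $\{c\}$
\end{tabular}
\end{center}
We write $x,y,z$ for the shares of $a,b,c$. Recall that, for $\alpha,\beta>0$, the function $w^\alpha(1-w)^\beta$ has its unique maximum on $[0,1]$ at $w=\frac{\alpha}{\alpha+\beta}$, since its derivative on $(0,1)$ has the sign of $\alpha-(\alpha+\beta)w$.

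As $x+y=1-z$ and $y+z=1-x$, the Nash welfare in $A$ is
\[
\bigl[x^k(1-x)^{k^2}\bigr]\cdot\bigl[z^k(1-z)\bigr].
\]
The two brackets are maximized at $x=\frac{1}{k+1}$ and $z=\frac{k}{k+1}$. With $y=0$, these values form a distribution, so \nash selects it and voter $i$ has utility $\frac{1}{k+1}$.

For $A'$, we parametrize the distributions by $(x,s)\in[0,1]^2$, where $y=s(1-x)$ and $z=(1-s)(1-x)$. The Nash welfare becomes
\[
y\,x^k(1-x)^{k^2}z^k=\bigl[x^k(1-x)^{k^2+k+1}\bigr]\cdot\bigl[s(1-s)^k\bigr],
\]
so \nash selects $x=\frac{k}{(k+1)^2}$ and $s=\frac{1}{k+1}$. The true utility of voter $i$ is now $x+s(1-x)=\frac{1+kx}{k+1}$. She thus gains a factor of $1+kx=1+\bigl(\frac{k}{k+1}\bigr)^2$, which tends to $2$ as $k\to\infty$.
\end{proof}

\begin{remark}
The same argument gives the extension to groups noted by \citet{ALV26}. Suppose that the voters in a non-empty set $S$ misreport together, and let $\rho=\min_{i\in S}u_i(q)/u_i(p)$. Inequality~\eqref{eq:others} applies to all $j\notin S$, and each member of $S$ contributes two factors to~\eqref{eq:main}. Hence $1\geq\bigl((1-t+t\rho)(1-t)\bigr)^{|S|}$, and again $\rho\leq2$. So some member of the group at most doubles her utility.
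\end{remark}

\begin{remark}
The proof of Claim~(1) uses no property of $\Delta(C)$ other than convexity. It therefore applies to Nash welfare maximization over any convex set of outcomes, such as the allocations of divisible private goods. It also applies to the weighted Nash welfare $\prod_{j\in N}u_j(p)^{w_j}$ with fixed weights $w_j>0$. In this case, \eqref{eq:main} becomes $1\geq\bigl((1-t+t\rho)(1-t)\bigr)^{w_i}$.
\end{remark}

\begin{remark}
Claim~(2) extends to every fixed number $m\geq3$ of candidates, because \nash gives nothing to candidates that nobody approves. By contrast, \nash is strategyproof under approval ballots on two candidates $a$ and $b$. To see this, let $n_a$ and $n_b$ count the ballots $\{a\}$ and $\{b\}$. A voter with utility $1$ cannot gain, so by symmetry we may assume that the true ballot of the manipulator is $\{a\}$ and that $n_b\geq1$. Her utility is then $\frac{n_a}{n_a+n_b}$, and her two possible lies lower it to $\frac{n_a-1}{n_a+n_b-1}$ and $\frac{n_a-1}{n_a+n_b}$.
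\end{remark}

\section{Conclusion}

We have given a short proof that the incentive ratio of \nash is $2$. The proof also explains the constant. When the truthful and the manipulated outcome each move a step $t$ towards the other, the manipulator gives up a $t$-fraction of her utility in each of the two elections. By optimality, her gain $t\rho$ cannot exceed these two losses to first order, so $\rho\leq 2$.

Since \nash reaches its worst case with three candidates, a natural next question is which incentive ratios other fair and efficient rules can achieve when the number of candidates is fixed.

\end{document}
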